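\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\run}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title[Bernstein's inequality for $U$-statistics]{A Short Proof of Bernstein's Inequality for $U$-statistics of Order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment and exponential inequalities of Gin\'e, Lata\l a and Zinn for generalized canonical $U$-statistics of order 2 are derived, with explicit constants, from Rosenthal's inequality for real random variables. The proof is self-contained and uses neither empirical processes nor concentration of measure.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein's inequality bounds the tail of a sum of bounded independent random variables in two regimes, one Gaussian and one exponential. Its counterpart for canonical $U$-statistics of order 2, due to Gin\'e, Lata\l a and Zinn (2000), has four regimes, and one of them is governed by the $L_2$ operator norm of the kernels. It is a consequence of a stronger inequality for moments. The purpose of this article is to give a short elementary proof of both results, which are Theorems 3.2 and 3.3 in their article and carry the same numbers here.

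The difficulty lies in the operator norm. Given one of the two samples, the $U$-statistic is a sum of independent variables, and its conditional standard deviation is the norm of a sum of independent vectors in a Hilbert space. One needs a bound for the $L_p$ norm of this vector in which $\sqrt p$ multiplies only the weak standard deviation. Gin\'e, Lata\l a and Zinn obtain it from Talagrand's (1996) inequality for empirical processes. Houdr\'e and Reynaud-Bouret (2003), who treat undecoupled statistics by martingale methods and give explicit constants, also rely on Talagrand's inequality, and so does Adamczak (2006) in his extension to all orders. The required bound for empirical processes can alternatively be reached by the entropy method of Boucheron, Bousquet, Lugosi and Massart (2005).

In Section 2 we show that no such tool is needed. The bound in Hilbert space follows from Rosenthal's inequality on the real line, applied to the scalar product of the sum with an independent Gaussian vector (Proposition 2.2). Linearizing a Euclidean norm in this way is a classical device. Its closest earlier use is by Adamczak and Wolff (2015), who combine it with Sobolev type inequalities and trace it to Maurey and Pisier (see Pisier, 1986). Also classical is the passage by Fubini's theorem from Rosenthal's inequality on the line to $L_p$-valued variables; see Gin\'e and Zinn (1983) and Ledoux and Talagrand (1991, Chapter 10). What we add is the observation that, when the dependence on $p$ is retained, this gives exactly the estimate for which Talagrand's inequality was used.

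In Section 3 we condition as Gin\'e, Lata\l a and Zinn do and obtain a bound in terms of sums of moments (Proposition 3.1). A second simplification, Lemma 2.3, converts these sums into moments of maxima without truncations or quantiles, and the two theorems follow. We include the short proof of Rosenthal's inequality, so that nothing is assumed beyond basic integration theory, linear algebra and Stirling's formula.

\section{Moment inequalities for sums}

Throughout, $p\ge2$ is a real number, the indices $i,j$ run over $\{1,\dots,n\}$, $\|\xi\|_p=(E|\xi|^p)^{1/p}$, and $0^0=1$.

\run{2.1. Real random variables.} We begin with Rosenthal's (1970) inequality. Constants of the orders below are well known (Nagaev and Pinelis, 1977; Pinelis, 1994), and so is the method of leaving out one summand.

\begin{lemma}
If $\xi_i$ are independent, centered and $p$-integrable, then
\begin{equation}\label{ros}
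E\Big|\sum_i\xi_i\Big|^p\le(ep)^{p/2}\Big(\sum_iE\xi_i^2\Big)^{p/2}+\frac{p^p}{2}\sum_iE|\xi_i|^p .
\end{equation}
\end{lemma}

\begin{proof}
Put $T=\sum\xi_i$, $T_i=T-\xi_i$, $v=\sum E\xi_i^2$ and $\varphi(t)=t|t|^{p-2}$. Then $E\xi_i\varphi(T_i)=0$ by independence, and $\|T_i\|_p\le\|T\|_p$ by Jensen's inequality. For $s,t\ge0$, the number $s+t$ is a convex combination of $\frac{p}{p-1}s$ and $pt$. It is thus at most the larger of the two, whence $(s+t)^{p-2}\le es^{p-2}+(pt)^{p-2}$. By the mean value theorem, independence and H\"older's inequality,
\begin{align*}
E|T|^p=\sum_iE\,\xi_i\big(\varphi(T)-\varphi(T_i)\big)
&\le p\sum_iE\,\xi_i^2\big(|T_i|+|\xi_i|\big)^{p-2}\\
&\le epv\|T\|_p^{p-2}+p^{p-1}\sum_iE|\xi_i|^p .
\end{align*}
Young's inequality bounds the first term by $\frac2p(epv)^{p/2}+(1-\frac2p)E|T|^p$, and rearranging gives \eqref{ros}.
\end{proof}

\run{2.2. Random vectors in Hilbert space.} Let $g=(g_1,\dots,g_d)$ be a standard Gaussian vector in $\mathbf R^d$ and let $\gamma_p=E|g_1|^p$. Then
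\begin{equation}\label{lin}
E|\langle z,g\rangle|^p=\gamma_p|z|^p\quad(z\in\mathbf R^d),\qquad\qquad\gamma_p\ge(p/e)^{p/2}.
\end{equation}
Indeed, $\gamma_p=2^{p/2}\pi^{-1/2}\Gamma(\frac{p+1}2)$, and Stirling's bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ shows that $\gamma_p(e/p)^{p/2}\ge\sqrt{2/e}\,(1+1/p)^{p/2}\ge\frac32\sqrt{2/e}>1$.

The next proposition takes the place of Talagrand's inequality. The point of its proof is that $\gamma_p$ cancels the factor $p^{p/2}$ in \eqref{ros}.

\begin{proposition}
Let $Z_i$ be independent, centered, $p$-integrable random vectors in a separable real Hilbert space $(H,|\cdot|)$, and set
\[
\tau^2=\sum_iE|Z_i|^2,\qquad\sigma^2=\sup_{|f|\le1}\sum_iE\langle Z_i,f\rangle^2 .
\]
Then
\begin{equation}\label{hil}
E\Big|\sum_iZ_i\Big|^p\le e^p(\tau^2+p\sigma^2)^{p/2}+\frac{p^p}{2}\sum_iE|Z_i|^p .
\end{equation}
\end{proposition}

\begin{proof}
Orthogonal projections do not increase the right side, so by monotone convergence we may take $H=\mathbf R^d$. We may also assume $\tau>0$. Choose orthonormal coordinates in which $\sum EZ_iZ_i^{\mathsf T}$ is diagonal. Its diagonal entries satisfy $0\le\lambda_k\le\sigma^2$ and $\sum\lambda_k=\tau^2$.

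Let $g$ be independent of the $Z_i$. Given $g$, the variables $\langle Z_i,g\rangle$ are independent and centered, and their variances add up to $Q=\sum\lambda_kg_k^2$. Apply \eqref{ros} to them, integrate in $g$, and divide by $\gamma_p$. By \eqref{lin}, the result is
\[
E\Big|\sum_iZ_i\Big|^p\le e^pEQ^{p/2}+\frac{p^p}{2}\sum_iE|Z_i|^p .
\]
With $q=p/2$, integration by parts, in the form $Eg_kF(g)=E\partial_kF(g)$ for $F=g_kQ^{q-1}$, gives
\[
EQ^q=\sum_k\lambda_kE\big[Q^{q-1}+(p-2)\lambda_kg_k^2Q^{q-2}\big]\le(\tau^2+p\sigma^2)\,EQ^{q-1}.
\]
Since $EQ^{q-1}\le(EQ^q)^{1-1/q}$, we conclude that $EQ^q\le(\tau^2+p\sigma^2)^q$.
\end{proof}

\run{2.3. Sums and maxima.} To pass from sums to maxima we use the fact that a finite list has at most one entry whose removal lowers the maximum.

\begin{lemma}
Let $(\xi_i,\eta_i)$ be independent pairs of nonnegative random variables, and let $M=\max_i\eta_i$. Then
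\begin{equation}\label{max}
E\Big[M\sum_i\xi_i\Big]\le E\Big[M\Big(\max_i\xi_i+\sum_iE\xi_i\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $M_i=\max_{k\ne i}\eta_k$, with $\max\emptyset=0$. As $M_i=M$ for all but at most one $i$, we have $M\sum\xi_i\le M\max\xi_i+\sum M_i\xi_i$. By independence, $EM_i\xi_i=EM_i\,E\xi_i\le EM\,E\xi_i$.
\end{proof}

\section{Moment and exponential inequalities for $U$-statistics of order 2}

Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent random variables with arbitrary laws on a measurable space $(S,\mathcal S)$. We write $E_1$ for integration in $X=(X_i)$ alone and $E_2$ for integration in $Y=(Y_j)$ alone. Let $h_{i,j}:S^2\to\mathbf R$ be measurable, and abbreviate $h_{i,j}(X_i,Y_j)$ to $h_{i,j}$. We assume throughout that these variables are $p$-integrable and that the kernels are {\it canonical}, that is, $E_1h_{i,j}=E_2h_{i,j}=0$ a.s. The statistic to be estimated is
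\[
U=\sum_{i,j}h_{i,j}(X_i,Y_j).
\]
Define
\[
a_i=\Big(\sum_jE_2h_{i,j}^2\Big)^{1/2},\qquad b_j=\Big(\sum_iE_1h_{i,j}^2\Big)^{1/2},\qquad C=\Big(\sum_{i,j}Eh_{i,j}^2\Big)^{1/2}.
\]
Thus $a_i$ is a function of $X_i$, $b_j$ is a function of $Y_j$, and $\sum Ea_i^2=\sum Eb_j^2=C^2$. The operator norm of the kernels is
\begin{equation}\label{D}
D=\sup\Big\{E\sum_{i,j}h_{i,j}u_i(X_i)f_j(Y_j):\ \sum_iEu_i^2(X_i)\le1,\ \sum_jEf_j^2(Y_j)\le1\Big\}.
\end{equation}

\begin{proposition}
For $p\ge2$,
\begin{equation}\label{sums}
\begin{split}
E|U|^p\le{}&e^{3p/2}\big(pC^2+p^2D^2\big)^{p/2}\\
&+\frac{e^{p/2}p^{3p/2}}{2}\Big(\sum_iEa_i^p+\sum_jEb_j^p\Big)+\frac{p^{2p}}{4}\sum_{i,j}E|h_{i,j}|^p .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The kernels are $\mathcal S_0\otimes\mathcal S_0$-measurable for some countably generated $\sigma$-field $\mathcal S_0\subseteq\mathcal S$. The Hilbert space $H=\bigoplus_jL_2(S,\mathcal S_0,\mathcal L(Y_j))$ is separable, and by Fubini's theorem
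\[
Z_i=\big(h_{i,j}(X_i,\cdot)\big)_{j\le n}
\]
are independent centered random vectors in $H$. They satisfy $|Z_i|=a_i$, so $\tau=C$. If $f=(f_j)\in H$ has norm at most 1 and $u_i(X_i)=\langle Z_i,f\rangle$, then by \eqref{D}
\[
\sum_iEu_i^2(X_i)=E\sum_{i,j}h_{i,j}u_i(X_i)f_j(Y_j)\le D\Big(\sum_iEu_i^2(X_i)\Big)^{1/2},
\]
so $\sigma\le D$.

Given $X$, the variables $\sum_ih_{i,j}$, $j\le n$, are independent and centered, and their variances add up to $|\sum Z_i|^2$. Hence \eqref{ros} gives
\[
E|U|^p\le(ep)^{p/2}E\Big|\sum_iZ_i\Big|^p+\frac{p^p}2\sum_jE\Big|\sum_ih_{i,j}\Big|^p .
\]
By \eqref{hil}, and by \eqref{ros} applied given $Y$,
\begin{align*}
E\Big|\sum_iZ_i\Big|^p&\le e^p(C^2+pD^2)^{p/2}+\frac{p^p}2\sum_iEa_i^p,\\
E\Big|\sum_ih_{i,j}\Big|^p&\le(ep)^{p/2}Eb_j^p+\frac{p^p}2\sum_iE|h_{i,j}|^p .
\end{align*}
Substitution yields \eqref{sums}.
\end{proof}

We come to the moment inequality of Gin\'e, Lata\l a and Zinn. Set
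\[
A_p=\Big\|\max_{i,j}|h_{i,j}|\Big\|_p,\qquad
B_p=\max\Big(\big\|\max_ia_i\big\|_p,\ \big\|\max_jb_j\big\|_p\Big).
\]

\begin{theorem}
For all $p\ge2$ and all $p$-integrable canonical kernels,
\begin{equation}\label{mom}
E|U|^p\le9^p\max\big(p^{p/2}C^p,\ p^pD^p,\ p^{3p/2}B_p^p,\ p^{2p}A_p^p\big).
\end{equation}
\end{theorem}

This gives their inequality (3.10) with $K=9$. (The operator norm there is to be raised to the power $p$, as homogeneity requires.)

\begin{proof}
We only have to bound the three sums in \eqref{sums}. Inequality \eqref{max} for the pairs $(a_i^2,a_i^{p-2})$, followed by H\"older's inequality, gives
\begin{equation}\label{ab}
\sum_iEa_i^p\le E\Big[\max_ia_i^{p-2}\sum_ia_i^2\Big]\le B_p^{p-2}(B_p^2+C^2),
\end{equation}
and the same bound holds for $\sum Eb_j^p$. For the double sum, let $w_i=\max_j|h_{i,j}|$ and $W=\max_iw_i$. Note that $|h_{i,j}|^p\le w_i^{p-2}h_{i,j}^2$ and $\sum_iE_1w_i^2\le\sum_jb_j^2$. Three applications of \eqref{max} give
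\begin{align*}
\sum_{i,j}E|h_{i,j}|^p
&\le\sum_iE\big[w_i^{p-2}(w_i^2+a_i^2)\big]\le E\Big[W^{p-2}\sum_i(w_i^2+a_i^2)\Big]\\
&\le E\Big[W^{p-2}\Big(W^2+\max_ia_i^2+\sum_jb_j^2+C^2\Big)\Big]\\
&\le E\Big[W^{p-2}\Big(W^2+\max_ia_i^2+\max_jb_j^2+2C^2\Big)\Big].
\end{align*}
In the first line it is applied, for each $i$ and given $X$, to the pairs $(h_{i,j}^2,|h_{i,j}|^{p-2})_j$. In the second it is applied, given $Y$, to $(w_i^2+a_i^2,w_i^{p-2})_i$. In the third it is applied, given $X$, to $(b_j^2,\max_i|h_{i,j}|^{p-2})_j$. By H\"older's inequality,
\begin{equation}\label{hh}
\sum_{i,j}E|h_{i,j}|^p\le A_p^{p-2}(A_p^2+2B_p^2+2C^2).
\end{equation}

Let $R=\max(p^{1/2}C,\,pD,\,p^{3/2}B_p,\,p^2A_p)$. Inserting \eqref{ab} and \eqref{hh} into \eqref{sums}, we find
\[
E|U|^p\le\Big[2^{p/2}e^{3p/2}+e^{p/2}(1+p^2)+\frac{1+2p+2p^3}{4}\Big]R^p .
\]
The last term in the brackets is at most $p^3$. Since $1+p^2\le e^p$, each of the last two terms is at most $e^{3p/2}$. The total is therefore at most $(2^{p/2}+2)e^{3p/2}\le(2e^{3/2})^p\le9^p$.
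\end{proof}

For bounded kernels, put
\[
A=\max_{i,j}\|h_{i,j}\|_\infty,\qquad B=\max\Big(\max_i\|a_i\|_\infty,\ \max_j\|b_j\|_\infty\Big).
\]

\begin{theorem}
If the kernels are bounded and canonical, then for all $p\ge2$
\begin{equation}\label{bdd}
E|U|^p\le9^p\max\big(p^{p/2}C^p,\ p^pD^p,\ p^{3p/2}B^p,\ p^{2p}A^p\big),
\end{equation}
and for all $x>0$
\begin{equation}\label{tail}
\Pr\{|U|\ge x\}\le e^2\exp\Big[-\frac1{625}\min\Big(\frac{x^2}{C^2},\ \frac xD,\ \frac{x^{2/3}}{B^{2/3}},\ \frac{x^{1/2}}{A^{1/2}}\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Since $A_p\le A$ and $B_p\le B$, \eqref{bdd} follows from \eqref{mom}. If one of $A,B,C,D$ vanishes, then $U=0$ a.s. Otherwise let $t=x/25$ and
\[
r=\min\big((t/C)^2,\ t/D,\ (t/B)^{2/3},\ (t/A)^{1/2}\big).
\]
If $r\ge2$, then \eqref{bdd} with $p=r$ gives $\|U\|_r\le9t$, and by Markov's inequality $\Pr\{|U|\ge x\}\le(9/25)^r\le e^{-r}$. If $r<2$, then $e^{2-r}>1$. In both cases the probability is at most $e^{2-r}$, which implies \eqref{tail}.
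\end{proof}

\run{Comparison with previous proofs.} The conditioning in Proposition 3.1, the vectors $Z_i$, and the duality argument for $\sigma\le D$ are taken from Gin\'e, Lata\l a and Zinn (2000), as is the standard passage from moments to tails. The proofs differ in two places.

First, Proposition 2.2 is, up to constants, a consequence of their Proposition 3.1 on empirical processes. They prove that result by integrating Talagrand's inequality and then removing the boundedness assumption through symmetrization, truncation and Hoffmann-J\o rgensen's inequality. Here all of this is replaced by one more application of \eqref{ros} and an integration by parts. The price is that our argument is confined to Hilbert norms, which are the only ones the theorem requires.

Second, their passage from sums to maxima rests on a quantile estimate for the moments of a maximum and on Lata\l a's (1997) inequality for nonnegative summands. Lemma 2.3 replaces both.

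As in their article, the statements above concern decoupled statistics. Versions for a single sample are obtained, with other constants, from the decoupling theorem of de la Pe\~na and Montgomery-Smith (1995). We do not claim to improve the constants that Houdr\'e and Reynaud-Bouret (2003) obtain in that setting.

\bigskip
\centerline{\bf References}
\medskip
{\small\parindent=0pt\parskip=4pt

\textsc{Adamczak, R.} (2006). Moment inequalities for $U$-statistics. {\it Ann. Probab.} {\bf 34} 2288--2314.

\textsc{Adamczak, R. and Wolff, P.} (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. {\it Probab. Theory Related Fields} {\bf 162} 531--586.

\textsc{Boucheron, S.; Bousquet, O.; Lugosi, G.; and Massart, P.} (2005). Moment inequalities for functions of independent random variables. {\it Ann. Probab.} {\bf 33} 514--560.

\textsc{de la Pe\~na, V. and Montgomery-Smith, S.} (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. {\it Ann. Probab.} {\bf 23} 806--816.

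\textsc{Gin\'e, E.; Lata\l a, R.; and Zinn, J.} (2000). Exponential and moment inequalities for $U$-statistics. In: {\it High Dimensional Probability II}, Progr. Probab. {\bf 47} 13--38. Birkh\"auser, Boston. arXiv:math/0003228.

\textsc{Gin\'e, E. and Zinn, J.} (1983). Central limit theorems and weak laws of large numbers in certain Banach spaces. {\it Z. Wahrsch. Verw. Gebiete} {\bf 62} 323--354.

\textsc{Houdr\'e, C. and Reynaud-Bouret, P.} (2003). Exponential inequalities, with constants, for $U$-statistics of order two. In: {\it Stochastic Inequalities and Applications}, Progr. Probab. {\bf 56} 55--69. Birkh\"auser, Basel.

\textsc{Lata\l a, R.} (1997). Estimation of moments of sums of independent real random variables. {\it Ann. Probab.} {\bf 25} 1502--1513.

\textsc{Ledoux, M. and Talagrand, M.} (1991). {\it Probability in Banach Spaces: Isoperimetry and Processes}. Springer, Berlin.

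\textsc{Nagaev, S. V. and Pinelis, I.} (1977). Some inequalities for the distribution of sums of independent random variables. {\it Theory Probab. Appl.} {\bf 22} 248--256.

\textsc{Pinelis, I.} (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Ann. Probab.} {\bf 22} 1679--1706.

\textsc{Pisier, G.} (1986). Probabilistic methods in the geometry of Banach spaces. In: {\it Probability and Analysis}, Lecture Notes in Math. {\bf 1206} 167--241. Springer, Berlin.

\textsc{Rosenthal, H. P.} (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. {\it Israel J. Math.} {\bf 8} 273--303.

\textsc{Talagrand, M.} (1996). New concentration inequalities in product spaces. {\it Invent. Math.} {\bf 126} 505--563.

}

\end{document}
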